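# Critical well-posedness for nonlinear Schrödinger equations on products of spheres and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a $d$-dimensional product of at least two spheres and circles, other than a torus. We prove that $i\partial_tu+\Delta u=\pm|u|^{2k}u$ is locally well-posed in $H^s(M)$ for every integer $k\ge1$ and every $s\ge\frac d2-\frac1k$. In particular, the energy-critical cubic equations on $\mathbb S^2\times\mathbb S^2$, $\mathbb S^2\times\mathbb T^2$ and $\mathbb S^3\times\mathbb T$ are globally well-posed for small data in $H^1$. The proof combines a bound for the individual spectral components of a product of spherical harmonics with a lossless $L^4$ estimate for Schrödinger waves on $\mathbb T^2$ restricted to a line.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Throughout,
$$M=\mathbb S^{d_1}\times\dots\times\mathbb S^{d_{r_0}}\times\mathbb T^{r_1},\qquad d_i\ge2,\quad r_0\ge1,\quad r:=r_0+r_1\ge2,$$
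with the standard product metric, and $d=\dim M\ge3$. For an integer $k\ge1$ we consider
$$i\partial_tu+\Delta u=\pm|u|^{2k}u,\qquad u(0)=u_0. \tag{NLS}$$
The scaling-critical regularity is $s_c=\frac d2-\frac1k$. For pure tori, see [HTT, BD, KV].

### Previous results

The best results we know of are those of Zhang [Z1, Z2] and Deng–Zhang–Zhao [DZZ]. They build on Burq–Gérard–Tzvetkov [BGT1, BGT2, BGT3], Herr [H] and Herr–Strunk [HS]. Let $r_2$ be the number of $\mathbb S^2$ factors. Well-posedness at $s=s_c$ was known in the following cases; see [Z2, Theorem 1.2 and Table 1].

* For $k\ge2$, it was known when $r_2\le1$, when $r_2=2$ and $k\ge3$, and when $r_2=3$ and $k\ge5$ [HS, Z2].
* For $k=1$, it was known when all $d_i\ge4$ and either $r\ge3$ [Z1] or $r=r_0=2$ [Z2]. The paper [DZZ] removes the logarithmic loss caused by $\mathbb S^3$ factors. This covers $\mathbb S^3\times\mathbb T^{r_1}$ for $r_1\ge2$, and [DZZ] also treats the noncompact manifold $\mathbb S^3\times\mathbb R$.

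For the cubic equation with an $\mathbb S^2$ factor, the known thresholds were strictly above $s_c$. The critical cubic problem was open on every $\mathbb S^{n}\times\mathbb T$, $n\geq 2$. For $r_2\ge4$, the critical case was not covered for any $k$. The four-dimensional cubic cases are raised as open problems in [Z2, Remarks 1.4 and 1.11] and in the introduction of [DZZ].

### New results

We remove all of these restrictions. The usual solution space $X^s$ is recalled in Section 5.

**Theorem 1.** *Let $M$ be as above and $k\ge1$.*

*(a) Let $s\ge s_c$ and $\phi\in H^s(M)$. There are $T>0$ and a neighbourhood of $\phi$ in $H^s$ such that, for each $u_0$ in it, (NLS) has a unique solution in $C([0,T);H^s)\cap X^s([0,T))$. The solution map is Lipschitz. If $s>s_c$, the neighbourhood can be any ball.*

*(b) If $k=1$ and $M$ is $\mathbb S^2\times\mathbb S^2$, $\mathbb S^2\times\mathbb T^2$ or $\mathbb S^3\times\mathbb T$, then solutions with small $H^1$ data are global.*

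*(c) If $s<s_c$ and $T>0$, the map $u_0\mapsto u(T)$ has no $C^{2k+1}$ extension from a neighbourhood of $0$ in $H^s$ to $H^s$.*

Part (c) is the usual scaling obstruction. It shows in what sense (a) is optimal. Here are some sample comparisons.

| $M$ | $k$ | Previous range | Theorem 1 |
|---|---|---|---|
| $\mathbb S^2\times\mathbb T$ | 1 | $s>3/4$ [BGT3, Z2] | $s\ge1/2$ |
| $\mathbb S^2\times\mathbb T^2$ | 1 | $s>5/4$ [Z2] | $s\ge1$ |
| $\mathbb S^2\times\mathbb S^2$ | 1 | $s\ge3/2$ [BGT1, Z2] | $s\ge1$ |
| $\mathbb S^3\times\mathbb T$ | 1 | $s>1$ [Z1, Z2] | $s\ge1$ |
| $(\mathbb S^2)^3$ | 2 | $s>18/7$ [Z1] | $s\ge5/2$ |
| $(\mathbb S^2)^r$, $r\ge4$ | 1 | $s>r-\frac r{r+4}$ [Z1] | $s\ge r-1$ |

The hypothesis $r\ge2$ cannot be dropped. On $\mathbb S^2$, the threshold for uniform well-posedness of the cubic equation is $1/4>s_c$ [BGT2].

For dyadic $N\ge1$ let $P_N=\mathbf 1_{[N,2N)}(\sqrt{1-\Delta})$. Theorem 1 rests on the following estimate. Note that $e^{it\Delta}$ is $2\pi$-periodic.

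**Theorem 2.** *For dyadic $N_1\ge N_2\ge1$ and $\delta=1/128$,*
$$\|e^{it\Delta}P_{N_1}f\cdot e^{it\Delta}P_{N_2}g\|_{L^2(\mathbb T\times M)}\lesssim N_2^{\frac d2-1}\Big(\frac{N_2}{N_1}+\frac1{N_2}\Big)^{\delta}\|f\|_2\|g\|_2 .$$

Taking $f=g$ and interpolating with Bernstein's inequality gives the scale-invariant Strichartz estimate $\|e^{it\Delta}P_Nf\|_{L^p(\mathbb T\times M)}\lesssim N^{\frac d2-\frac{d+2}p}\|f\|_2$ for all $p\ge4$.

When $r=2$ we need a new arithmetic estimate. Write $\xi_j=(n_j,m_j)\in\mathbb Z^2$. Call $(\xi_1,\xi_2,\xi_3,\xi_4)$ *$L$-resonant* if
$$m_1+m_2=m_3+m_4,\qquad |\xi_1|^2+|\xi_2|^2=|\xi_3|^2+|\xi_4|^2,\qquad |n_1+n_2-n_3-n_4|\le L .$$
For $a:\mathbb Z^2\to[0,\infty)$, let $\Lambda_L(a)$ be the sum of $a(\xi_1)a(\xi_2)a(\xi_3)a(\xi_4)$ over all $L$-resonant quadruples.

**Theorem 3.** *Let $L\ge1$ and $1\le K\le N$. Let $a\ge0$ be supported in $I\times J$, where $I,J$ are intervals with $|I|\le N$ and $|J|\le K$. Then for every $\varepsilon>0$,*
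$$\Lambda_L(a)\lesssim_\varepsilon N^{\varepsilon}\min(L,K)^{1-\varepsilon}\|a\|_2^4 .$$

There is no loss when $L\sim K\sim N$. For coefficients supported in any square of side $N$ we obtain
$$\Big\|\sum a_{n,m}e^{imx-it(n^2+m^2)}\Big\|_{L^4_{t,x}(\mathbb T^2)}\lesssim N^{1/4}\|a\|_2 .$$
This is the case $r_0=r_1=1$, $p=4$ of [Z2, Conjecture 1.8], which is proved there for $p>4$. It does not follow from the $L^4$ estimate on $\mathbb T^2$, which has a necessary logarithmic loss [HK]. We neither prove nor need the conjecture for $p<4$.

### Method

The arguments in [HS, Z2] bound the full $L^2$ norm of a product of eigenfunctions and then reduce to exponential sums. This loses $N^{1/4}$ for each $\mathbb S^2$ factor. The loss occurs only when the degree of the output is close to the sum or difference of the input degrees. In that regime the degrees satisfy an approximate conservation law, which more than compensates. The decomposition is a spectral analogue of the angular decompositions used, for example, by Huang–Sogge [HuS].

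For Theorem 3 we apply different arithmetic–geometric mean inequalities to different parts of the quadrilinear form, as [DZZ] do on $\mathbb R\times\mathbb T$. Here the choice is made by comparing two divisor functions, and the resulting counts are estimated with Kloosterman sums.

**Notation.** Compact manifolds carry their normalised measures. We write $\langle n\rangle=1+|n|$ and $e_q(x)=e^{2\pi ix/q}$. The divisor function is $\tau$ and Euler's function is $\varphi$. Cubes are axis-parallel. A *slab of width $W$* is a set $\{b\le\omega\cdot\xi\le b+W\}$ with $|\omega|=1$. For finitely supported $a$ on $\mathbb Z^r$, and for $L\ge1$, put
$$\mathcal Ea(t,x)=\sum_\xi a(\xi)e^{i\xi\cdot x-it|\xi|^2},\qquad F_L(y)=\sum_{j\in\mathbb Z}\Big(1-\frac{|j|}{2L}\Big)_+e^{ijy}.$$
The Fejér kernel satisfies $0\le F_L\lesssim L$. Its Fourier coefficients are nonnegative, and at least $1/2$ for $|j|\le L$. In particular, for $r=2$ and $a\ge0$,
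$$\tfrac12\Lambda_L(a)\le\int_{\mathbb T^3}F_L(x_1)|\mathcal Ea|^4\le\Lambda_{2L}(a). \tag{1.1}$$

## 2. Proof of Theorem 3

### 2.1. Tools

We use the bounds $\tau(q)\lesssim_\varepsilon q^\varepsilon$ and $q/\varphi(q)\lesssim_\varepsilon q^\varepsilon$, and the following standard facts.

* **(F1)** A circle centred at the origin has $O_\varepsilon(N^\varepsilon)$ lattice points in any square of side $N$. See, for example, [Z2, Section 5].
* **(F2)** For integers $\alpha,Z\ge1$, the equation $x^2+\alpha y^2=Z$ has at most $6\tau(Z)$ integer solutions. Indeed, an imaginary quadratic field has at most six units and at most $\tau(Z)$ ideals of norm $Z$.
* **(F3)** The congruence $xy\equiv\sigma\pmod q$ has $\sum_{j\mid\gcd(\sigma,q)}j\varphi(q/j)\le q\,\tau(\gcd(\sigma,q))$ solutions modulo $q$.
* **(F4)** The Weil–Estermann bound [IK, Corollary 11.12]:
$$\Big|\sum_{t\in(\mathbb Z/q)^\times}e_q(at+bt^{-1})\Big|\le\tau(q)\,q^{1/2}\gcd(a,b,q)^{1/2}.$$

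We also use a *pairing principle*. Split $\{1,2,3,4\}$ into pairs $\{i,j\}$ and $\{i',j'\}$. Suppose that every value of $(\xi_i,\xi_j)$, and every value of $(\xi_{i'},\xi_{j'})$, has at most $B$ completions to a quadruple in a set $\mathcal S$. Then $\mathcal S$ contributes at most $B\|a\|_2^4$ to $\Lambda_L(a)$. This follows from
$$2a(\xi_1)a(\xi_2)a(\xi_3)a(\xi_4)\le a(\xi_i)^2a(\xi_j)^2+a(\xi_{i'})^2a(\xi_{j'})^2 .$$

In the rest of this section, $\|a\|_2=1$ and all $\xi_j$ lie in $I\times J$.

**Lemma 2.1.** $\Lambda_L(a)\lesssim_\varepsilon N^\varepsilon\min(L,K)$.

*Proof.* Fix $\xi_1,\xi_2$. There are $O(K)$ choices of $(m_3,m_4)$, and each determines $n_3^2+n_4^2$. Alternatively, there are $O(L)$ choices of $\xi_3+\xi_4$, and each determines $|\xi_3-\xi_4|^2$. Apply (F1), and then the pairing principle for $\{1,2\},\{3,4\}$. ∎

**Lemma 2.2.** *Let $\nu\mid q$ be positive integers, $\sigma\in\mathbb Z$ and $G,X\ge1$. Let $\mathcal C\subset\mathbb Z^2$ be a union of residue classes modulo $\nu$, and let*
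$$S=\{(x,y)\in\mathbb Z^2:\ xy\equiv\sigma\ (\mathrm{mod}\ q),\ \gcd(x,q)\le G,\ \gcd(y,q)\le G\}.$$
*Let $\mathfrak d$ be the density of the periodic set $S\cap\mathcal C$. Then every square $Q$ of side $X$ satisfies*
$$\#(S\cap\mathcal C\cap Q)\lesssim\mathfrak dX^2+C_\varepsilon\,\nu^{3/2}q^{1+\varepsilon}(G/X)^{1/2}.$$

*Proof.* Modulo $q$, the set $S$ has at most $q\tau(q)$ elements. It is invariant under $(x,y)\mapsto(tx,t^{-1}y)$ for each unit $t$. Averaging over $t$ and using (F4), we get for $w\in\mathbb Z^2$
$$\Big|\sum_{z\in S\bmod q}e_q(w\cdot z)\Big|\lesssim_\varepsilon q^{1/2+\varepsilon}\Big(G\min_{i=1,2}\gcd(w_i,q)\Big)^{1/2}. \tag{2.1}$$

Choose a Schwartz function $\psi\ge\mathbf 1_Q$ with $\widehat\psi$ supported in $[-1/X,1/X]^2$ and $|\widehat\psi|\lesssim X^2$. By Poisson summation,
$$\#(S\cap\mathcal C\cap Q)\le q^{-2}\sum_{w\in\mathbb Z^2}\widehat\psi(w/q)\sum_{z\in S\cap\mathcal C\bmod q}e_q(w\cdot z).$$
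The term $w=0$ is $O(\mathfrak dX^2)$, and there are $O(q^2/X^2)$ other terms.

Expand $\mathbf 1_{\mathcal C}(z)=\sum_{j\in(\mathbb Z/\nu)^2}c_je_\nu(j\cdot z)$. Parseval and Cauchy–Schwarz give $\sum|c_j|\le\nu$. If $0<|w_i|\le q/X$, then
$$\gcd(w_i+j_iq/\nu,\,q)\le\nu\gcd(w_i,q/\nu)\le\nu q/X .$$
By (2.1), each inner sum with $w\ne0$ is therefore $O_\varepsilon(\nu\, q^{1/2+\varepsilon}(G\nu q/X)^{1/2})$. This gives the stated error. ∎

The next lemma is a form of an inequality of van der Corput and Landreau [L].

**Lemma 2.3.** *If $P>1$ and $1\le n\le P^{100}$, then $\tau(n)^3\lesssim\sum_{\nu\mid n,\ \nu\le P}\tau(\nu)^{600}$.*

*Proof.* At most $100$ prime factors of $n$, counted with multiplicity, exceed $P$. Write the rest of $n$ as a product of as few integers $\le P$ as possible. Any two of these have product greater than $P$, so there are at most $200$ of them. Since $\tau$ is submultiplicative, $\tau(n)\le2^{100}\tau(\nu)^{200}$ for some divisor $\nu\le P$. ∎

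### 2.2. The main count

**Proposition 2.4.** *Let $c=1/200$. If $I\subset[Y,2Y]$ for some $Y\ge1$, then*
$$\Lambda_L(a)\lesssim\min(L,K)+N^{1-c}.$$

*Proof.* We may assume that $N$ is large. Put $P=N^{1/100}$. Increasing $L$ and $K$ if necessary, assume $L,K\ge N/P$. For a resonant quadruple set
$$h=m_1-m_3=m_4-m_2,\qquad h'=m_1-m_4=m_3-m_2 .$$
The quadratic condition becomes
$$n_4^2-n_2^2=n_1^2-n_3^2+2hh'. \tag{2.2}$$

**Step 1: the size of $Y$.** We always have $|n_1+n_2-n_3-n_4|\le2Y$. Expanding (2.2) around a point of $I$ also gives $|n_1+n_2-n_3-n_4|\lesssim N^2/Y$. So if $Y\le N/P$ or $Y\ge NP$, we may replace $L$ by $O(N/P)$, and Lemma 2.1 finishes the proof. From now on,
$$N/P\le Y\le NP .$$

**Step 2: exceptional quadruples.** Call a resonant quadruple *regular* if $|h|,|h'|\ge N/P$ and
$$\gcd(n_i\pm n_j,\,m_i-m_j)\le NP^{-27}\quad\text{for } i\in\{1,2\},\ j\in\{3,4\}\text{ and both signs}. \tag{2.3}$$
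We bound the contribution of the other quadruples with the pairing $\{1,2\},\{3,4\}$. By symmetry it suffices to fix $\xi_1,\xi_2$.

If $\min(|h|,|h'|)<N/P$, there are $O(N/P)$ choices of $m_3$. By (F1) there are $O(N^{1+\varepsilon}/P)$ completions.

Otherwise (2.3) fails, say for $(i,j)=(1,3)$. Then $(n_1\pm n_3,\,m_1-m_3)=z(v_1,v_2)$, where $z\in\mathbb Z$ and $v\in\mathbb Z^2\setminus\{0\}$ satisfies $|v|\lesssim P^{28}$. Fix $v$ and the sign, and put
$$\alpha=v_1^2+2v_2^2,\qquad\beta=v_2(m_2-m_1)-v_1n_1 .$$
The quadratic condition reads $n_4^2+\alpha z^2+2\beta z=n_2^2$, that is,
$$(\alpha z+\beta)^2+\alpha n_4^2=\alpha n_2^2+\beta^2 .$$
The right side is a positive integer of size $N^{O(1)}$. By (F2) there are $O(N^\varepsilon)$ choices of $(z,n_4)$, and these determine the completion.

Hence the quadruples that are not regular contribute $O(N^\varepsilon(N/P+P^{56}))=O(N^{1-c})$.

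**Step 3: choosing the pairing.** For a regular quadruple define
$$g=\gcd(h,n_1^2-n_3^2)=\gcd(h,n_2^2-n_4^2),\qquad R=L+|\xi_1-\xi_3|+|\xi_2-\xi_4|,$$
$$g'=\gcd(h',n_1^2-n_4^2)=\gcd(h',n_2^2-n_3^2),\qquad R'=L+|\xi_1-\xi_4|+|\xi_2-\xi_3|.$$
The equalities of gcds follow from (2.2). Put $R_0=L+|\xi_1-\xi_3|$, so that $R\le2R_0$. Both $g$ and $R_0$ depend only on $\xi_1,\xi_3$.

In Step 4 we prove that, for fixed $\xi_1,\xi_3$ and any $T>0$,
$$\sum_{\substack{\text{regular completions}\\ R'\le T}}\tau(g')^3\ \lesssim\ \tau(g)^2\min\Big(K,\frac{LT}{R_0}\Big)+\frac NP . \tag{2.4}$$
Assume this for now.

Exchanging $\xi_3$ and $\xi_4$ exchanges $(g,R)$ and $(g',R')$. Exchanging $(\xi_1,\xi_3)$ and $(\xi_2,\xi_4)$ preserves all four quantities. Both operations preserve regularity and the product of the coefficients. So, at the cost of a factor $2$, we may restrict the sum to either one of the sets
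$$\mathcal S_1=\{\tau(g)\le\tau(g')\},\qquad\mathcal S_2=\{\tau(g)^2/R\le\tau(g')^2/R'\}.$$
To apply the pairing $\{1,3\},\{2,4\}$ to either set, it suffices to count completions of $(\xi_1,\xi_3)$.

In $\mathcal S_1$, (2.4) with $T\to\infty$ shows that there are $O(K+N/P)$ completions.

In $\mathcal S_2$, consider completions with $\lambda\le\tau(g')<2\lambda$, where $\lambda\ge1$ is dyadic. They satisfy $R'\le8R_0\lambda^2/\tau(g)^2$. By (2.4), their number is $O(\lambda^{-3}(L\lambda^2+N/P))$. Summing over $\lambda$ gives $O(L+N/P)$.

Thus the regular quadruples contribute $O(\min(L,K)+N/P)$, as required.

**Step 4: proof of (2.4).** We may assume $T\ge L$ and $|h|\ge N/P$, since otherwise the sum is empty. Put
$$K'=\min(K,T)\ge N/P,\qquad x_0=n_1-n_3,\qquad y_0=n_1+n_3,\qquad\sigma=x_0y_0 .$$
Set $x=n_4-n_2$ and $y=n_4+n_2$. Then (2.2) reads $xy=\sigma+2hh'$, so $(x,y)$ determines the completion. The point $(x,y)$ lies in the region
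$$\Omega=\{|x|\le N,\ \ |x-x_0|\le L,\ \ |y-y_0|\le\min(T,2N),\ \ 2Y\le y\le4Y,\ \ |xy-\sigma|\le2|h|K'\}.$$

*Area.* Tile the plane by squares of side $X=NP^{-3}$. At most $O(P^6)$ of them meet $\Omega$. On each of these, $xy$ varies by $O(XNP)=O(|h|K')$. Their union $\Omega^*$ is therefore contained in
$$\{|x-x_0|\le2L,\ \ |y-y_0|\le2T,\ \ Y\le y\le5Y,\ \ |xy-\sigma|\le C|h|K'\}.$$
We claim that
$$|\Omega^*|\lesssim|h|\min(K,LT/R_0). \tag{2.5}$$
Integrating first in $x$ gives $|\Omega^*|\lesssim|h|K'\int_Y^{5Y}dy/y\lesssim|h|K'$. This proves the first bound in (2.5). For the second there are three cases.

* If $L\ge R_0/10$, it follows from $K'\le T$.
* If $|h|\ge R_0/10$, it follows from $|\Omega^*|\le16LT$.
* Otherwise $|x_0|\ge4R_0/5$, so $|x|\ge3R_0/5$ on $\Omega^*$. Integrating first in $y$ gives $|\Omega^*|\lesssim L|h|K'/R_0$.

*Congruences.* Fix $\nu\le P$ and consider completions with $\nu\mid g'$. Put $q=2|h|\nu$. Since $\nu\mid h'$ and $\nu\mid n_1^2-n_4^2$, we have
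$$xy\equiv\sigma\pmod q,\qquad(x+y)^2\equiv4n_1^2\pmod\nu . \tag{2.6}$$
By (2.3) for $(i,j)=(2,4)$, both $\gcd(x,q)$ and $\gcd(y,q)$ are at most $G:=2NP^{-26}$.

We count solutions of (2.6) modulo each prime power $p^b\,\|\,q$. By (F3) there are at most $p^b\tau(\gcd(\sigma,p^b))$.

There is a better bound if $p\,\|\,\nu$ and $p\nmid2g$. Modulo $p$, the product $xy$ is fixed and $x+y$ takes at most two values, so there are at most four solutions. If $p\nmid h$, then $b=1$. If $p\mid h$, then $p\nmid\sigma$, so $x$ is a unit and determines $y$ modulo $p^b$. In both cases there are at most $4p^{b-1}$ solutions modulo $p^b$.

Since $\gcd(\sigma,q)$ divides $2\nu g$, the solutions of (2.6) have density at most
$$\mathfrak d_\nu:=\frac{\tau(g)\tau(\nu)}{|h|\nu}\prod_{p\,\|\,\nu,\ p\nmid2g}\frac4p .$$

*Summation.* Apply Lemma 2.2 to each square of $\Omega^*$. We have $\nu^{3/2}q\lesssim NP^{5/2}$ and $(G/X)^{1/2}\lesssim P^{-23/2}$, so the error is $O(N^{1+\varepsilon}P^{-9})$ per square. The number of completions with $\nu\mid g'$ is thus
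$$O\big(\mathfrak d_\nu|\Omega^*|+N^{1+\varepsilon}P^{-3}\big).$$
Since $1\le g'\le N$, Lemma 2.3 bounds the left side of (2.4) by a constant times
$$|\Omega^*|\sum_{\nu\ge1}\tau(\nu)^{600}\mathfrak d_\nu+N^{1+2\varepsilon}P^{-2}.$$
The last term is $O(N/P)$ for small $\varepsilon$. Finally, by multiplicativity,
$$\sum_{\nu\ge1}\frac{\tau(\nu)^{601}}\nu\prod_{p\,\|\,\nu,\ p\nmid2g}\frac4p\ \le\ \prod_{p\nmid2g}\Big(1+\frac C{p^2}\Big)\prod_{p\mid2g}\Big(1+\frac Cp\Big)\lesssim\tau(g),$$
because $1+C/p\le2$ for all but finitely many primes. Together with (2.5), this proves (2.4). ∎

*Proof of Theorem 3.* Put $\ell=\min(L,K)$. We must show $\Lambda_L(a)\lesssim_\varepsilon\ell(N/\ell)^\varepsilon$. If $\ell\le N^{1-c/2}$, then $N\le(N/\ell)^{2/c}$, and Lemma 2.1 suffices.

Otherwise let $Y_0=N^{1-c}$. Split $a$ into its restrictions to $\{|n|<Y_0\}$ and to the sets $\{Y\le\pm n<2Y\}$, where $Y=2^jY_0$ and $j\ge0$.

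For the first piece we may replace $2L$ by $4Y_0$, so Lemma 2.1 gives $\Lambda_{2L}\lesssim N^{c/2}Y_0\le\ell$. For each other piece we may replace $2L$ by $\min(2L,2Y)$. Proposition 2.4, after a reflection if necessary, then gives $\Lambda_{2L}\lesssim\min(\ell,Y)$. Only $O(1)$ nonzero pieces have $Y>N$. By (1.1) and the triangle inequality in the weighted $L^4$ space,
$$\Lambda_L(a)^{1/4}\lesssim\ell^{1/4}+\sum_{Y\le N}\min(\ell,Y)^{1/4}\lesssim\ell^{1/4}\log(2N/\ell).\qquad∎$$

## 3. A weighted estimate on tori

**Proposition 3.1.** *Let $r\ge2$ and $1\le L,W\le N$. Suppose $a:\mathbb Z^r\to[0,\infty)$ is supported in the intersection of a cube of side $N$ and a slab of width $W$. Then*
$$\int_{\mathbb T^{1+r}}F_L(x_1)|\mathcal Ea|^4\lesssim LN^{r-2}\Big(\frac NL\Big)^{1/4}\Big(\frac WN\Big)^{1/16}\|a\|_2^4 .$$

*Proof.* Let $r\ge3$. The scale-invariant Strichartz estimate [BD, KV], with Galilean invariance, states that
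$$\|\mathcal Ea\|_{L^p(\mathbb T^{1+r})}\lesssim N^{\frac r2-\frac{r+2}p}\|a\|_2\qquad\text{for }p>\tfrac{2(r+2)}r .$$
It applies with $p=7/2$. The support of $a$ has $O(WN^{r-1})$ points, so $\|\mathcal Ea\|_\infty\lesssim(WN^{r-1})^{1/2}\|a\|_2$. Hence $\|\mathcal Ea\|_4^4\lesssim N^{r-2}(W/N)^{1/4}\|a\|_2^4$. Now use $F_L\lesssim L$.

Let $r=2$. Put $\kappa=(W/N)^{1/2}$, and let $\omega$ be the unit normal of the slab. If $|\omega_1|\ge\kappa/2$, every resonant quadruple in the slab satisfies
$$|n_1+n_2-n_3-n_4|\le2W/|\omega_1|\le4\kappa N .$$
If $|\omega_1|<\kappa/2$, then $|\omega_2|\ge1/2$, and the coordinate $m$ ranges over an interval of length at most $3\kappa N$. In both cases, (1.1) and Theorem 3 with $\varepsilon=1/8$ bound the integral by a constant times
$$N^{1/8}\min(L,\kappa N)^{7/8}\|a\|_2^4\le L^{3/4}N^{1/4}\kappa^{1/8}\|a\|_2^4.\qquad∎$$

## 4. Proof of Theorem 2

### 4.1. Products of spherical harmonics

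From now on, subscripts on $\xi,\eta,\zeta$ denote coordinates. For $\xi\in\mathbb Z_{\ge0}^{r_0}\times\mathbb Z^{r_1}$, let $\mathcal H_\xi\subset L^2(M)$ be the space of functions that are spherical harmonics of degree $\xi_i$ on the $i$-th sphere and have frequency $\xi_i$ on the $i$-th factor for $i>r_0$. Let $\Pi_\xi$ be the orthogonal projection onto $\mathcal H_\xi$, and write $f_\xi=\Pi_\xi f$. The *spectrum* of $f$ is $\{\xi:f_\xi\ne0\}$.

On $\mathcal H_\xi$, the operator $-\Delta$ equals the integer
$$\lambda_\xi=|\xi+\varrho|^2-|\varrho|^2,\qquad\varrho=\Big(\frac{d_1-1}2,\dots,\frac{d_{r_0}-1}2,0,\dots,0\Big).$$

**Lemma 4.1.** *Let $Z_n$ be the kernel of the projection onto harmonics of degree $n$ on $\mathbb S^p$, $p\ge2$. Then $Z_nZ_m=\sum_{\ell=|n-m|}^{n+m}c_p(n,m,\ell)Z_\ell$, where*
$$0\le c_p(n,m,\ell)\lesssim\Big(\frac{\langle n\rangle\langle m\rangle}{\langle\ell\rangle}\Big)^{\frac{p-1}2}E^{\frac{p-3}2}$$
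*and*
$$E=E(n,m,\ell):=1+\min(n+m-\ell,\ \ell-n+m,\ \ell+n-m).$$
*Moreover, $E\le1+\min(n,m,\ell)$.*

*Proof.* Put $\mu=(p-1)/2$. Then $Z_n(x,y)=\frac{n+\mu}\mu C_n^\mu(x\cdot y)$, where $C^\mu_n$ is the Gegenbauer polynomial. With $(\cdot)_j$ the rising factorial, let
$$A_j=(\mu)_j/j!\sim\langle j\rangle^{\mu-1},\qquad B_j=(2\mu)_j/j!\sim\langle j\rangle^{2\mu-1}.$$
Dougall's linearisation formula [DLMF, (18.18.22)] states that
$$C_n^\mu C_m^\mu=\sum_\ell\frac{\ell+\mu}{\sigma+\mu}\,\frac{A_{\sigma-\ell}A_{\sigma-n}A_{\sigma-m}B_\sigma}{A_\sigma B_\ell}\,C_\ell^\mu,\qquad\sigma=\frac{n+m+\ell}2 .$$
The sum is over those $\ell\in[|n-m|,n+m]$ for which $\sigma$ is an integer. For these $\ell$,
$$c_p(n,m,\ell)\sim\frac{\langle n\rangle\langle m\rangle}{\langle\ell\rangle^{p-2}}\big(\langle\sigma\rangle\langle\sigma-\ell\rangle\langle\sigma-n\rangle\langle\sigma-m\rangle\big)^{\frac{p-3}2}.$$

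Order the numbers $\sigma-\ell,\sigma-n,\sigma-m$ as $\alpha\le\beta\le\gamma$. Their sum is $\sigma$, their pairwise sums are $n,m,\ell$, and $E=1+2\alpha$. Hence
$$\langle\sigma\rangle\langle\beta\rangle\langle\gamma\rangle\sim\langle\beta\rangle\langle\gamma\rangle^2\sim\langle n\rangle\langle m\rangle\langle\ell\rangle,$$
and both assertions follow. ∎

Call $(\xi,\eta,\zeta)$ *admissible* if $|\xi_i-\eta_i|\le\zeta_i\le\xi_i+\eta_i$ for $i\le r_0$, and $\zeta_i=\xi_i+\eta_i$ for $i>r_0$.

Let $\mathfrak m:\mathcal H_\xi\otimes\mathcal H_\eta\to L^2(M)$ be the multiplication map. Using orthonormal bases, one sees that the kernel of $\mathfrak m\mathfrak m^*$ is the product of the kernels of $\Pi_\xi$ and $\Pi_\eta$. Therefore
$$\mathfrak m\mathfrak m^*=\sum_{\zeta\text{ admissible}}\ \prod_{i\le r_0}c_{d_i}(\xi_i,\eta_i,\zeta_i)\,\Pi_\zeta .$$
So only admissible $\zeta$ occur in $f_\xi g_\eta$, and for any set $\mathcal Z$ of them,
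$$\Big\|\sum_{\zeta\in\mathcal Z}\Pi_\zeta(f_\xi g_\eta)\Big\|_2^2\le\max_{\zeta\in\mathcal Z}\prod_{i\le r_0}c_{d_i}(\xi_i,\eta_i,\zeta_i)\ \|f_\xi\|_2^2\|g_\eta\|_2^2 . \tag{4.1}$$

### 4.2. The localised bilinear estimate

**Proposition 4.2.** *Let $N\ge2$ be dyadic and $1\le W\le N$. Suppose $f$ has spectrum in the intersection of a cube of side $N$ and a slab of width $W$, and $g$ has spectrum in $[-N,N]^r$. Then*
$$\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2(\mathbb T\times M)}\lesssim N^{\frac d2-1}(W/N)^{1/128}\|f\|_2\|g\|_2 .$$

*Proof.* **Step 1: removing low output degrees on the first sphere.** Let $J_1,\dots,J_A$ be the self-adjoint rotation generators $-i(x_a\partial_b-x_b\partial_a)$, $a<b$, on $\mathbb S^{d_1}$. On harmonics of degree $n$ we have
$$\|J_\alpha\|\le n,\qquad\sum_\alpha J_\alpha^2=n(n+d_1-1)\ge n^2 .$$
On this space, let $Q_\alpha$ be the spectral projection onto $\{|J_\alpha|\ge c_0n\}$, where $c_0=(2A)^{-1/2}$. Summing the inequalities $J_\alpha^2\le c_0^2n^2+n^2Q_\alpha$ gives $Q:=\sum_\alpha Q_\alpha\ge\frac12$. This also holds trivially for $n=0$.

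Let these operators act degree by degree in the first variable. Write $f=\sum_\alpha Q_\alpha Q^{-1}f$, and split each term according to the sign of $J_\alpha$. Each piece has norm at most $2\|f\|_2$, and its spectrum is contained in that of $f$. So we may assume that, for one fixed $J=\pm J_\alpha$, every $f_\xi$ lies in the spectral subspace $\{J\ge c_0\xi_1\}$.

Split $g=g^++g^-$ according to $J\ge0$ and $J<0$. Since $J\bar g=-\overline{Jg}$, the function $\overline{g^-}$ lies in $\{J>0\}$. Its spectrum is still in $[-N,N]^r$, and $|e^{it\Delta}g^-|=|e^{-it\Delta}\overline{g^-}|$. It therefore suffices to estimate
$$e^{it\Delta}f\cdot e^{i\iota t\Delta}g=\sum_{\xi,\eta,\zeta}e^{-it(\lambda_\xi+\iota\lambda_\eta)}\Pi_\zeta(f_\xi g_\eta),\qquad\iota=\pm1, \tag{4.2}$$
when $g$ lies in $\{J\ge0\}$.

Since $J$ is a derivation, $f_\xi g_\eta$ lies in $\{J\ge c_0\xi_1\}$. Also, $J$ commutes with $\Pi_\zeta$ and $J\le\zeta_1$ on $\mathcal H_\zeta$. Hence (4.2) may be restricted to admissible triples with
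$$\zeta_1\ge c_0\xi_1 . \tag{4.3}$$

**Step 2: decomposition.** For $i\le r_0$ put $E_i=E(\xi_i,\eta_i,\zeta_i)$. Sort the triples into classes by the following data:

* for $i\le r_0$, which of the three expressions defining $E_i$ is smallest, taking the first in case of a tie;
* for $i\le r_0$, the dyadic $L_i$ with $L_i\le E_i<2L_i$;
* for $2\le i\le r_0$, the dyadic $D_i$ with $D_i\le1+\min(\zeta_i,N)<2D_i$.

Set $D_1=N$. By the last assertion of Lemma 4.1, $1\le L_i\le D_i\le N$ for all $i\le r_0$. Within a class there are fixed signs $\epsilon_i,\epsilon_i',\epsilon_i''$ such that
$$\zeta_i=\epsilon_i\xi_i+\epsilon_i'\eta_i+\epsilon_i''(E_i-1),\qquad i\le r_0. \tag{4.4}$$
For $i>r_0$ put $\epsilon_i=\epsilon'_i=1$.

We have $\langle\xi_i\rangle\langle\eta_i\rangle/\langle\zeta_i\rangle\lesssim N^2/D_i$. For $i\ge2$ this follows from $\xi_i\le\zeta_i+N$, and for $i=1$ from (4.3). Lemma 4.1 gives
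$$c_{d_i}(\xi_i,\eta_i,\zeta_i)\lesssim N^{d_i-1}L_i^{-1}(L_i/D_i)^{(d_i-1)/2}.$$
Since $\sum_{i\le r_0}(d_i-1)=d-r$ and $d_i\ge2$, throughout the class we have
$$\prod_{i\le r_0}c_{d_i}(\xi_i,\eta_i,\zeta_i)\lesssim\mathcal K:=N^{d-r}\prod_{i\le r_0}\frac1{L_i}\Big(\frac{L_i}{D_i}\Big)^{1/2}. \tag{4.5}$$

**Step 3: transfer to the torus.** Fix a class, and write its contribution to (4.2) as
$$B(f,g)=\sum_{\xi,\eta}e^{-it(\lambda_\xi+\iota\lambda_\eta)}w_{\xi\eta}.$$
By (4.1) and (4.5), $\|w_{\xi\eta}\|_2\lesssim\mathcal K^{1/2}\|f_\xi\|_2\|g_\eta\|_2$.

Put $\tilde\xi=2(\xi+\varrho)\in\mathbb Z^r$. Define $a(\tilde\xi)=\|f_\xi\|_2$ and $b(\tilde\eta)=\|g_\eta\|_2$, and extend $a$ and $b$ by zero to $\mathbb Z^r$.

The terms indexed by $(\xi,\eta)$ and $(\xi',\eta')$ are orthogonal in $L^2(\mathbb T\times M)$ unless they have the same time frequency and share an output $\zeta$. By (4.4), this requires
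$$\begin{aligned}&|\tilde\xi|^2+\iota|\tilde\eta|^2=|\tilde\xi'|^2+\iota|\tilde\eta'|^2,\\&\tilde\xi_i+\tilde\eta_i=\tilde\xi_i'+\tilde\eta_i'&&(i>r_0),\\&|\epsilon_i(\tilde\xi_i-\tilde\xi_i')+\epsilon_i'(\tilde\eta_i-\tilde\eta_i')|\le4L_i&&(i\le r_0).\end{aligned} \tag{4.6}$$
Let $U(t,x)=\mathcal Ea(t,(\epsilon_ix_i)_i)$ and $V(t,x)=\mathcal Eb(\iota t,(\epsilon_i'x_i)_i)$. All Fourier coefficients involved are nonnegative, so
$$\begin{aligned}\|B(f,g)\|_2^2&\lesssim\mathcal K\sum_{(4.6)}a(\tilde\xi)b(\tilde\eta)a(\tilde\xi')b(\tilde\eta')\\&\lesssim\mathcal K\int_{\mathbb T^{1+r}}\prod_{i\le r_0}F_{4L_i}(x_i)\,|U|^2|V|^2\\&\lesssim\mathcal K\prod_{i=2}^{r_0}L_i\ \Big(\int F_{4L_1}(x_1)|\mathcal Ea|^4\Big)^{1/2}\Big(\int F_{4L_1}(x_1)|\mathcal Eb|^4\Big)^{1/2}.\end{aligned}$$
The last line uses $F_{4L_i}\lesssim L_i$ for $i\ge2$, Cauchy–Schwarz, and the evenness of $F_{4L_1}$.

Apply Proposition 3.1 with cubes of side $4N$. Use a slab of width $2W$ for $a$, and a slab of width $4N$ for $b$. The factors $L_i$ cancel against those in $\mathcal K$. Since $D_1=N$, the loss $(N/L_1)^{1/4}$ is outweighed by the factor $(L_1/D_1)^{1/2}$ in $\mathcal K$. We obtain
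$$\|B(f,g)\|_2\lesssim N^{\frac d2-1}\Big(\frac WN\Big)^{1/64}\prod_{i\le r_0}\Big(\frac{L_i}{D_i}\Big)^{1/8}\|f\|_2\|g\|_2 . \tag{4.7}$$

**Step 4: summation.** Let $D=\min_iD_i$. We claim that $W$ can be replaced by $\min(W,D)$ in (4.7).

Suppose $D<W$, and choose $i$ with $D_i=D$. Then $i\ge2$ and $2D\le N$. So $|\xi_i-\eta_i|\le\zeta_i<2D$ throughout the class. Let $f^{(j)}$ and $g^{(j)}$ be the parts of $f$ and $g$ whose $i$-th spectral coordinate lies in $[jD,(j+1)D)$. Then
$$B(f,g)=\sum_{|j-j'|\le2}B(f^{(j)},g^{(j')}).$$
Each $f^{(j)}$ has spectrum in a slab of width $D$. Applying (4.7) to each term, and then Cauchy–Schwarz in $j$, proves the claim.

Finally,
$$\Big(\frac{\min(W,D)}N\Big)^{1/64}\le\Big(\frac WN\Big)^{1/128}\prod_{i=2}^{r_0}\Big(\frac{D_i}N\Big)^{1/(128r)}.$$
The sums over $L_i\le D_i$, and then over $D_i\le N$, are geometric. There are only $3^{r_0}$ choices of signs. ∎

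### 4.3. Conclusion

We use the cube and slab decomposition of Herr–Tataru–Tzvetkov [HTT]. Assume $f=P_{N_1}f$ and $g=P_{N_2}g$, and put $N=2N_2$. Since $|\eta|^2\le\lambda_\eta$, the spectrum of $g$ lies in $[-N,N]^r$.

Admissible triples satisfy $|\zeta_i-\xi_i|\le|\eta_i|\le N$. If we split $f$ along a grid of cubes of side $N$, the resulting products therefore have boundedly overlapping spectra. So we may assume that $f$ has spectrum in one cube.

Fix $\xi^0$ in the spectrum of $f$, and put $v=\xi^0+\varrho$, so that $|v|\sim N_1$. Let $W=\max(1,N_2^2/N_1)$. Split $f$ along the slabs
$$jW\le(\xi-\xi^0)\cdot v/|v|<(j+1)W,\qquad j\in\mathbb Z .$$
For $\xi$ in the $j$-th piece and $\eta$ in the spectrum of $g$,
$$\lambda_\xi+\lambda_\eta=\lambda_{\xi^0}+2v\cdot(\xi-\xi^0)+O(N_2^2)=\lambda_{\xi^0}+2|v|W\,(j+O(1)).$$
Thus the resulting products have boundedly overlapping time frequencies. Apply Proposition 4.2 to each piece and sum the squares. Since $W/N\le N_2/N_1+1/N_2$, Theorem 2 follows. ∎

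## 5. Proof of Theorem 1

The passage from Theorem 2 to well-posedness follows [HTT, H]. We give the argument for general $d$ and $k$.

### 5.1. Function spaces

Let $U^p_\Delta$ be the atomic space generated by the functions $\sum_j\mathbf 1_{[t_{j-1},t_j)}e^{it\Delta}\phi_j$ with $\sum_j\|\phi_j\|_2^p=1$. Let $V^2_\Delta$ be the space of right-continuous $u$, vanishing at $-\infty$, such that $e^{-it\Delta}u(t)$ has finite $2$-variation in $L^2(M)$. Put
$$\|u\|_{X^s}^2=\sum_NN^{2s}\|P_Nu\|^2_{U^2_\Delta},\qquad\|u\|_{Y^s}^2=\sum_NN^{2s}\|P_Nu\|^2_{V^2_\Delta}.$$
On $[0,T)$, with $T\le1$, we use the restriction norms. Write $\mathcal IF(t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'$. We use the following facts from [HHK, Section 2] and [H, Section 2].

* **Embeddings.** We have $U^2_\Delta\subset V^2_\Delta\subset U^4_\Delta\subset L^\infty L^2$. Hence $X^s\subset Y^s\subset L^\infty H^s$. Also $\|e^{it\Delta}\phi\|_{X^s([0,T))}\lesssim\|\phi\|_{H^s}$.
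* **Duality.** Suppose $P_NF\in L^1L^2$ for all $N$. Then
$$\|\mathcal IF\|_{X^s}\lesssim\sup_{\|v\|_{Y^{-s}}\le1}\Big|\sum_N\int_0^T\!\!\int_MP_NF\,\bar v\Big|,$$
and $\sum_N\mathcal IP_NF$ converges in $X^s$ whenever the right side is finite. In particular, $\|\mathcal IF\|_{X^s}\lesssim\|F\|_{L^1H^s}$.
* **Interpolation.** Suppose a bilinear map into a Banach space is bounded by $C_4$ on $U^4_\Delta\times U^4_\Delta$, and by $C_2\le C_4$ on $U^2_\Delta\times U^2_\Delta$. Then its norm on $V^2_\Delta\times V^2_\Delta$ is $O(C_2(1+\log(C_4/C_2))^2)$. This is [HHK, Proposition 2.20] applied in each variable.

Write $\theta(N_1,N_2)=N_2/N_1+1/N_2$.

**Lemma 5.1.** *For $N_1\ge N_2$,*
$$\|P_{N_1}u\,P_{N_2}v\|_{L^2([0,1]\times M)}\lesssim N_2^{\frac d2-1}\theta(N_1,N_2)^{\delta/2}\|P_{N_1}u\|_{V^2_\Delta}\|P_{N_2}v\|_{V^2_\Delta}.$$

*Proof.* Applying Theorem 2 to pairs of atoms gives the bound $CN_2^{d/2-1}\theta^\delta$ on $U^2_\Delta\times U^2_\Delta$.

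With equal frequencies, Theorem 2 also gives $\|P_Nu\|_{L^4_{t,x}}\lesssim N^{(d-2)/4}\|u\|_{U^4_\Delta}$. Bernstein's inequality gives $\|P_Nu\|_{L^\infty_{t,x}}\lesssim N^{d/2}\|u\|_{U^4_\Delta}$. By Hölder's inequality, the norm on $U^4_\Delta\times U^4_\Delta$ is therefore at most
$$CN_2^{\frac d2-1}\min\big((N_1/N_2)^{\frac{d-2}4},N_2\big)\lesssim N_2^{\frac d2-1}\theta^{-d}.$$
Interpolation costs a factor $(1+|\log\theta|)^2\lesssim\theta^{-\delta/2}$. ∎

**Lemma 5.2.** *Let $s\ge s_c$, and let $\tilde u_j$ denote $u_j$ or $\bar u_j$. Uniformly in $T\le1$,*
$$\Big\|\mathcal I\Big(\prod_{j=1}^{2k+1}\tilde u_j\Big)\Big\|_{X^s}\lesssim\sum_j\|u_j\|_{X^s}\prod_{l\ne j}\|u_l\|_{X^{s_c}} . \tag{5.1}$$

*Proof.* Since $H^{s_c}\subset L^{dk}\subset L^{2k+1}$, the product lies in $L^\infty L^1$ and may be expanded dyadically. By duality and symmetry, it suffices to sum
$$\Big|\int_0^T\!\!\int_M\overline{P_{N_0}v}\,\prod_jP_{N_j}\tilde u_j\Big|$$
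over $N_0$ and $N_1\ge\dots\ge N_{2k+1}$. Normalise so that $\|v\|_{Y^{-s}}=\|u_1\|_{Y^s}=1$ and $\|u_j\|_{Y^{s_c}}=1$ for $j\ge2$. Admissible triples satisfy $|\zeta|\le|\xi|+|\eta|$, so the integral vanishes unless $N_1\sim\max(N_0,N_2)$.

Put the $2k-2$ factors with $j\ge4$ in $L^\infty$. By Bernstein's inequality, summing each over $N_j\le N_3$ gives $O(N_3^{1/k})$. Apply Lemma 5.1 to the pairs $(u_1,u_3)$ and $(v,u_2)$. Write $c(N)=N^{s_c}\|P_Nu_2\|_{V^2_\Delta}$, so that $\|c\|_{\ell^2}=1$. Since $\frac d2-1-s_c=\frac1k-1$, the resulting bound is
$$\Big(\frac{N_3}{N_2}\Big)^{1-\frac1k}\theta(N_1,N_3)^{\delta/2}\,\gamma\,c(N_2)\,\|P_{N_0}v\|_{V^2_\Delta}\|P_{N_1}u_1\|_{V^2_\Delta}.$$
Here $\gamma=\theta(N_0,N_2)^{\delta/2}$ if $N_2\le N_0$, and $\gamma=1$ otherwise. The first factor is at most $1$, and the second has bounded sum over $N_3\le N_1$.

If $N_2\le N_0$, then $\sum_{N_2}\gamma\,c(N_2)\lesssim1$. We conclude by Cauchy–Schwarz over $N_0\sim N_1$.

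If $N_0<N_2$, then $\sum_{N_0}\|P_{N_0}v\|_{V^2_\Delta}\lesssim N_1^s$, because $s>0$. We conclude by Cauchy–Schwarz over $N_1\sim N_2$. ∎

### 5.2. Part (a)

Let $\Phi(u)=\mathcal I(|u|^{2k}u)$. We seek a fixed point of $u\mapsto e^{it\Delta}u_0\mp i\Phi(u)$ in $C([0,T);H^s)\cap X^s$.

Expand $\Phi(u)$ and $\Phi(u)-\Phi(u')$ multilinearly, and split every factor as $P_{\le N}+P_{>N}$. Terms with at most one high-frequency factor are estimated in $L^1H^s$, which gives a factor $C_NT$. To the other terms we apply (5.1). Each summand on its right side then contains a high-frequency factor measured in $X^{s_c}$.

Suppose $s>s_c$. On the ball $\|u\|_{X^s}\le A$, the Lipschitz constant of $\Phi$ is $O((N^{s_c-s}+C_NT)A^{2k})$. Choose $A$ to be a large multiple of the bound on the data, then $N$ large, then $T$ small. This gives a contraction.

Suppose $s=s_c$. On the set where $\|u\|_{X^s}\le A$ and $\|P_{>N}u\|_{X^s}\le\beta$, with $\beta\le A$, we have
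$$\|\Phi(u)\|_{X^s}\lesssim\beta^2A^{2k-1}+C_NTA^{2k+1},$$
$$\|\Phi(u)-\Phi(u')\|_{X^s}\lesssim(\beta A^{2k-1}+C_NTA^{2k})\|u-u'\|_{X^s}.$$
Choose, in this order, $A\gg1+\|\phi\|_{H^s}$, then $\beta$ small, then $N$ with $\|P_{>N}\phi\|_{H^s}\ll\beta$, and then $T$ small. This gives a contraction whenever $\|u_0-\phi\|_{H^s}\ll\beta$.

In both cases the contraction estimate gives Lipschitz dependence on the data. For uniqueness, note that $\|P_{>N}u\|_{X^s}\to0$ for every $u\in X^s$. Any two solutions with the same data therefore lie, for a short time, in a set on which the map is contractive, and so they agree there. Repeating this from the supremum of the times up to which they agree proves uniqueness.

### 5.3. Part (b)

Here $s_c=1$. For small $H^1$ data, (5.1) gives a contraction on a small ball of $X^1([0,1))$. If the data are also smooth, (5.1) propagates $H^2$ regularity, so mass and energy are conserved. By approximation, they are conserved for all small $H^1$ data.

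Since $H^1\subset L^4$, the conservation laws and a continuity argument give $\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$ for as long as the solution exists. This holds for either sign of the nonlinearity. The local construction can therefore be iterated indefinitely, in both time directions.

### 5.4. Part (c)

Let $f$ be smooth and $v=e^{it\Delta}f$. The solution with data $\varepsilon f$ satisfies
$$e^{-iT\Delta}u(T)=\varepsilon f\mp i\varepsilon^{2k+1}\int_0^Te^{-it\Delta}(|v|^{2k}v)\,dt+o(\varepsilon^{2k+1}).$$
If the flow were $C^{2k+1}$, the integral would have $H^s$ norm $O(\|f\|_{H^s}^{2k+1})$. Pairing it with $f$ would give
$$\int_0^T\!\!\int_M|v|^{2k+2}\lesssim\|f\|_{H^s}^{2k+1}\|f\|_{H^{-s}}. \tag{5.2}$$

Let $f$ be the kernel of $P_N$ with one variable fixed at a point $x_0$, where $N$ is large. Since $M$ is homogeneous, $f(x_0)=\|f\|_2^2\sim N^d$. Bernstein's inequality gives $|\partial_tv|\lesssim N^{d+2}$ and $|\nabla v|\lesssim N^{d+1}$. So $|v|\gtrsim N^d$ when $|t|\ll N^{-2}$ and $\operatorname{dist}(x,x_0)\ll N^{-1}$.

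Then (5.2) gives $N^{d(2k+1)-2}\lesssim N^{2ks+d(k+1)}$, which forces $s\ge s_c$. This completes the proof of Theorem 1. ∎
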